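# Isometric Billiards in Ellipsoids of Any Dimension and Their Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two billiards are isometric if corresponding sides have equal lengths. Stachel proved that a billiard in an ellipse has an isometric partner with the other type of caustic, and that a flexion of Henrici's hyperboloid joins the two. We extend this theorem to all dimensions and prove a converse.

Every nonsingular billiard in an ellipsoid of $\mathbb R^n$ has isometric counterparts of all $2^{n-1}$ caustic types. They are the extreme poses of an $(n-1)$-parameter flexion in a fixed ellipsoid of $\mathbb R^{2n-1}$. For given caustics and all but countably many confocal tables, we determine all isometric billiards, in all ellipsoids of all dimensions. They form an explicit convex set, with exactly $2^{n-1}$ members in $\mathbb R^n$ and none in lower dimensions. Within the plane, Stachel's partner is the only one unless the side lengths have a period of at most six.

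## 1. Introduction

By the classical theory of Jacobi and Chasles, the side lines of a billiard in an ellipsoid of $\mathbb R^n$ touch $n-1$ fixed confocal quadrics, the caustics. Knörrer [8] and Audin [2] found their $2^{n-1}$ possible types, and Moser and Veselov [9] linearized the billiard map on the Jacobian of a hyperelliptic curve. This curve depends symmetrically on the squared semiaxes and the caustic parameters. So do the periodicity conditions studied by Dragović and Radnović [3] and by Ramírez-Ros [11].

In the plane, Stachel [12] found a metric relation between the two types. Each billiard with an elliptic caustic is isometric to one with a hyperbolic caustic. The two are joined by isometric *focal billiards* in a triaxial ellipsoid, whose sides lie on confocal hyperboloids. He later studied the diagonals of these polygons [13]. To our knowledge, neither a version in higher dimensions nor a converse has appeared.

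This paper provides both. We attach to each vertex a positive number, its mass. The billiards with prescribed side lengths and masses can be listed by linear algebra. The harder step is to show that, in general, the side lengths determine the masses. Here the second billiard is arbitrary: its dimension is unbounded, and its ellipsoid and caustics may be degenerate.

Several tools are known. Our polynomials are entries of a Lax matrix as in [9], written in the form of Jacobi and Mumford [10]. Up to normalization, their recursion is the Volterra map of Hone, Roberts and Vanhaecke [7], who relate it to Stieltjes fractions and Hankel determinants. The study of pole patterns follows the idea of singularity confinement [6].

Section 2 fixes the notation and states the results. Section 3 constructs the isometric billiards and their flexion. Section 4 proves the converse, and Section 5 treats planar and periodic billiards.

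## 2. The geometry of billiards in ellipsoids

### 2.1 Sides, masses and caustics

Let $A$ be a positive definite symmetric $n\times n$ matrix and $\mathcal E$ the ellipsoid $\langle A^{-1}x,x\rangle=1$. A billiard in $\mathcal E$ consists of vertices $p_k\in\mathcal E$ and unit vectors $u_k$, $k\in\mathbb Z$, such that

$$p_{k+1}=p_k+\ell_ku_k,\qquad u_k=u_{k-1}-m_kA^{-1}p_k,\qquad \ell_k,m_k>0. \tag{1}$$

The $\ell_k$ are the side lengths. We call the $m_k$ the *masses*, because (1) is the equation of a string with masses $m_k$ at distances $\ell_k$.

The Joachimsthal integral $J=\langle A^{-1}p_k,u_{k-1}\rangle=-\langle A^{-1}p_k,u_k\rangle>0$ is independent of $k$. The lengths $\ell_k=2J/\langle A^{-1}u_k,u_k\rangle$ have a positive lower bound. From (1) we get

$$\ell_k-m_k=\langle p_{k+1},u_k\rangle-\langle p_k,u_{k-1}\rangle . \tag{2}$$

Since $m_kJ=1-\langle u_{k-1},u_k\rangle$, the sum of (2) over a period is the cosine identity of [1].

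By (1), the span of the vertices is invariant under $A$. We replace $\mathcal E$ by its section with this span, whose dimension is the *dimension* of the billiard.

The confocal quadrics are $\mathcal Q_z:\ \langle (A-z)^{-1}x,x\rangle=1$. For $n\ge2$, a billiard is *nonsingular* if the eigenvalues $a_1<\dots<a_n$ of $A$ and the parameters $\gamma_1<\dots<\gamma_{n-1}$ of the caustics are $2n-1$ different numbers. In increasing order they form the *spectrum* $e_1<\dots<e_{2n-1}$.

By [2, 8] (see also [11, Section 2]), we have $\gamma_\nu\in(a_{\nu-1},a_\nu)\cup(a_\nu,a_{\nu+1})$, where $a_0=0$. Hence $e_1>0$, $e_{2n-1}=a_n$, and $\{e_{2\nu-1},e_{2\nu}\}=\{a_\nu,\gamma_\nu\}$. The *caustic type* records which member of each pair is the larger one. We define the *bands*

$$I_\nu=[e_{2\nu-1},e_{2\nu}]\quad(\nu<n),\qquad I_n=[e_{2n-1},\infty).$$

### 2.2 Isometry between billiards

**Definition 1.** Two billiards, possibly of different dimensions, are *isometric* if $\ell_k=\ell_k'$ for all $k$. They are *congruent* if an orthogonal map sends $\mathcal E$ to $\mathcal E'$ and each $p_k$ to $p_k'$.

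**Definition 2.** A *weight* is a real function $\rho$ with finite support in the bands such that $(-1)^{\nu-1}\rho\ge0$ on $I_\nu$ and

$$\sum_\zeta\rho(\zeta)\zeta^i=0\quad(0\le i\le n-2),\qquad \sum_\zeta\rho(\zeta)(-\zeta)^{n-1}=1. \tag{3}$$

The weights form a convex set. Condition (3) says that $R(z)=\sum_\zeta\rho(\zeta)/(\zeta-z)$ is asymptotic to $(-z)^{-n}$ at infinity.

**Theorem 1.** *Let $\mathcal B$ be a nonsingular billiard in $\mathbb R^n$.*

1. *Each weight $\rho$ determines a billiard $\mathcal B_\rho$ isometric to $\mathcal B$. Its squared semiaxes are the points of the support of $\rho$, where endpoints of bands count once and interior points twice. Different weights give incongruent billiards.*
2. *No $\mathcal B_\rho$ has dimension less than $n$. Exactly $2^{n-1}$ have dimension $n$, one for each caustic type. Their parameters arise by exchanging $a_\nu$ and $\gamma_\nu$ for an arbitrary set of indices $\nu<n$.*
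3. *The fixed ellipsoid in $\mathbb R^{2n-1}$ with squared semiaxes $e_1,\dots,e_{2n-1}$ contains a continuous family of billiards isometric to $\mathcal B$, parametrized by $s\in I_1\times\dots\times I_{n-1}$. The vertices of this box give the billiards of item 2. For interior $s$, all side lines lie on the $n-1$ confocal quadrics $\mathcal Q_{s_\nu}$. The motion consists of axial scalings which are isometries on every side line.*
4. *When $a_\nu$ and $\gamma_\nu$ are exchanged, the contact point of a side line with the $\nu$-th caustic corresponds to the intersection of the new side line with the hyperplane $x_\nu=0$, and conversely.*

For $n=2$, items 2 to 4 give Stachel's partner and his focal billiards.

We call a spectrum *rigid* if the following holds for every nonsingular billiard $\mathcal B$ with this spectrum: each billiard isometric to $\mathcal B$, in any ellipsoid of any dimension, is congruent to some $\mathcal B_\rho$. Our main result says that this is the typical case.

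**Theorem 2.** *Let $n\ge2$ and $0<e_1<\dots<e_{2n-1}$.*

1. *For all but countably many $t>-e_1$, the spectrum $(e_1+t,\dots,e_{2n-1}+t)$ is rigid.*
2. *If the $e_i$ are algebraically independent over $\mathbb Q$, the spectrum is rigid. In particular, almost every spectrum is rigid.*

Varying $t$ keeps the caustics and moves the table through its confocal family. There is no condition on the initial side of the billiard.

For a rigid spectrum, the side lengths thus determine the billiard in $\mathbb R^n$ up to exactly $2^{n-1}$ possibilities. If $n=2$, the isometric billiards of dimension three form exactly four one-parameter families:

- Stachel's focal billiards;
- billiards in the prolate spheroids with squared semiaxes $(\zeta,\zeta,e_3)$, $e_1<\zeta<e_2$;
- billiards in the oblate spheroids $(e_1,\zeta,\zeta)$, $\zeta>e_3$;
- billiards in the oblate spheroids $(e_2,\zeta,\zeta)$, $\zeta>e_3$.

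If both billiards are planar, no assumption on the spectrum is needed.

**Theorem 3.** *Let $\mathcal B$ be a nonsingular billiard in an ellipse and $\mathcal B'$ any billiard in an ellipse. Suppose that $(\ell_{k-1},\ell_k)=(\ell'_{k-1},\ell'_k)$ for four indices $k$ with four different unordered pairs $\{\ell_{k-1},\ell_k\}$. Then $\mathcal B'$ is congruent to $\mathcal B$ or to Stachel's partner of $\mathcal B$. Four different pairs occur in $\mathcal B$ unless its side lengths have a period of at most six.*

So five consecutive sides suffice whenever their four pairs differ. Some exception is necessary, since every parallelogram is a billiard in an ellipse [4]. The exceptions in Theorem 2 cannot be dropped either.

**Theorem 4.** *Let $(\ell_k)$ and $(m_k)$ be positive sequences of period $N$ with equal sums over a period. Then they are the side lengths and masses of a billiard in an ellipsoid of $\mathbb R^{2N}$. Consequently, the spectrum of a periodic nonsingular billiard is never rigid.*

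The proofs follow in Sections 3 to 5.

## 3. Focal billiards in higher dimensions

### 3.1 The chain of a billiard

**Definition 3.** A *chain* of degree $g$ over a field $F$ of characteristic zero consists of elements $c_j\in F\setminus\{0\}$ and polynomials $f_j,y_j\in F[z]$, $j\in\mathbb Z$. Each $f_j$ has the leading term $(-z)^g$. Each $y_j$ has degree at most $g$ and the same constant term $\eta\ne0$. Finally,

$$y_{j-1}+y_j=c_jf_j,\qquad z(f_{j+1}-f_{j-1})=c_j(y_j-y_{j-1}). \tag{4}$$

It follows that $c_jf_j(0)=2\eta$, and that the polynomial

$$\Delta=y_j^2-zf_jf_{j+1} \tag{5}$$

of degree $2g+1$ is independent of $j$. Let $\delta\in F[[z]]$ be its square root with $\delta(0)=\eta$, and put $\omega_j=f_j/(y_{j-1}+\delta)$. By (4) and (5), $1/\omega_j=c_j-z\omega_{j+1}$. Hence, as a formal power series,

$$\omega_j=\cfrac{1}{c_j-\cfrac{z}{c_{j+1}-\cfrac{z}{c_{j+2}-\cdots}}}\ . \tag{6}$$

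Every billiard in $\mathbb R^n$ has a chain. Put $c_{2k}=\ell_k$, $c_{2k-1}=m_k$, $B=(A-z)^{-1}$, and

$$\tilde f_{2k}=\langle Bu_k,u_k\rangle,\qquad \tilde f_{2k-1}=\langle BA^{-1}p_k,p_k\rangle,$$

$$\tilde y_{2k}=\langle Bp_{k+1},u_k\rangle,\qquad \tilde y_{2k-1}=-\langle Bp_k,u_k\rangle .$$

Since $zBA^{-1}=B-A^{-1}$, we have $z\tilde f_{2k-1}=\langle Bp_k,p_k\rangle-1$. These rational functions satisfy (4). The first relation is immediate from (1). The second one follows from

$$z(\tilde f_{2k+1}-\tilde f_{2k-1})=\ell_k\langle Bu_k,\,p_{k+1}+p_k\rangle,$$

$$z(\tilde f_{2k}-\tilde f_{2k-2})=-m_k\langle (B-A^{-1})p_k,\,u_k+u_{k-1}\rangle$$

and $\langle A^{-1}p_k,u_k+u_{k-1}\rangle=0$. Multiplication by $\det(A-z)$ yields a chain $(c_j,f_j,y_j)$ of degree $n-1$ with $\eta=J\det A$.

The $k$-th side line meets $\mathcal Q_z$ at the zeros $\tau$ of

$$\langle B(p_k+\tau u_k),\,p_k+\tau u_k\rangle-1=z\tilde f_{2k-1}-2\tau\tilde y_{2k-1}+\tau^2\tilde f_{2k}. \tag{7}$$

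For any chain, we put

$$G_k(z)=\begin{pmatrix}zf_{2k-1}&-y_{2k-1}\\-y_{2k-1}&f_{2k}\end{pmatrix},\qquad \det G_k=-\Delta .$$

**Lemma 5.** *For a nonsingular billiard, $\Delta=\prod_i(e_i-z)$, and $G_0(\zeta)\neq0$ for all $\zeta\in\mathbb C$. For real $\zeta$, the matrix $G_0(\zeta)$ is semidefinite exactly on the bands, with the sign $(-1)^{\nu-1}$ on $I_\nu$.*

*Proof.* The matrix $G_0(a_\nu)$ equals $\prod_{i\ne\nu}(a_i-a_\nu)$ times the Gram matrix of the $\nu$-th components of $p_0$ and $u_0$. Hence $\Delta(a_\nu)=0$. By (7), also $\Delta(\gamma_\nu)=0$, which gives the formula for $\Delta$. A zero of $G_0$ would be a multiple root of $\Delta$.

The bands are the set where $\det G_0\ge0$. On each band the trace of $G_0$ does not vanish, and its sign can be read off at $a_\nu\in I_\nu$. ∎

**Lemma 6.** *Consider a real chain of degree $n-1$ with all $c_j>0$. Let $\rho$ have finite support in $(0,\infty)$ and satisfy (3), and let each $\rho(\zeta)G_0(\zeta)$ be positive semidefinite. Then there is a billiard with*

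$$\ell_k=c_{2k},\qquad m_k=c_{2k-1},\qquad \tilde f_j=Rf_j,\qquad \tilde y_j=Ry_j .$$

*Each $\zeta$ is a squared semiaxis of multiplicity $\operatorname{rank}\rho(\zeta)G_0(\zeta)$.*

*Proof.* For each $\zeta$, choose vectors $p_0^\zeta,u_0^\zeta$ with the Gram matrix $\rho(\zeta)G_0(\zeta)$. Let $W_\zeta$ be their span, and continue them by (1) with $A=\zeta$. By (4), the two steps in (1) change the triple $(|p|^2,\langle p,u\rangle,|u|^2)$ as follows, with all polynomials evaluated at $\zeta$:

$$\rho\,(\zeta f_{2k-1},-y_{2k-1},f_{2k})\ \mapsto\ \rho\,(\zeta f_{2k+1},y_{2k},f_{2k})\ \mapsto\ \rho\,(\zeta f_{2k+1},-y_{2k+1},f_{2k+2}).$$

The steps are invertible, so $p_k^\zeta,u_k^\zeta$ have the Gram matrix $\rho(\zeta)G_k(\zeta)$ for all $k\in\mathbb Z$.

Form the orthogonal sum of the $W_\zeta$, and let $A$ act as $\zeta$ on $W_\zeta$. By (3),

$$|u_k|^2=\sum_\zeta\rho(\zeta)f_{2k}(\zeta)=1,\qquad \langle A^{-1}p_k,p_k\rangle=\sum_\zeta\rho(\zeta)f_{2k-1}(\zeta)=1 .$$

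Thus we obtain a billiard. Its span is $A$-invariant and therefore contains all $W_\zeta$. Finally, $\tilde f_j$ and $Rf_j$ have the same principal parts and vanish at infinity, and the same holds for $\tilde y_j$ and $Ry_j$. ∎

By Lemma 5, this construction applies to the chain of a nonsingular billiard $\mathcal B$ and any weight. It defines $\mathcal B_\rho$.

**Lemma 7.** *Every billiard $\mathcal B'$ with the same side lengths and masses as the nonsingular billiard $\mathcal B$ is congruent to some $\mathcal B_\rho$.*

*Proof.* By (6), the sequence $(c_j)$ determines $\omega_j$. After reversing the indices, it also determines $\omega_j^-=f_j/(y_j+\delta)$. Now

$$\frac{2\delta}{f_j}=\frac1{\omega_j}+\frac1{\omega_j^-}-c_j,\qquad \frac{y_j}{f_j}=\frac1{\omega_j^-}-\frac{\delta}{f_j}.$$

Hence $f_j/\delta$ and $y_j/\delta$ are the same for both billiards. So there is one real rational function $R$ with $\tilde f'_j=Rf_j$ and $\tilde y'_j=Ry_j$ for all $j$. It is asymptotic to $(-z)^{-n}$.

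Since $G_0$ vanishes nowhere, the poles of $R$ are simple and are eigenvalues of $A'$. Write $R=\sum\rho(\zeta)/(\zeta-z)$. Comparing residues shows that the components of $p'_0,u'_0$ in the eigenspace of $\zeta$ have the Gram matrix $\rho(\zeta)G_0(\zeta)$. By Lemma 5, $\rho$ is a weight. These Gram matrices and (1) determine $\mathcal B'$ up to congruence. ∎

### 3.2 Henrici's flexion with several parameters

*Proof of Theorem 1.* 1. By Lemma 5, $G_0$ has rank one at the endpoints of the bands and rank two in their interiors. The function $R=\tilde f_0/f_0$ is a congruence invariant of $\mathcal B_\rho$, and it determines $\rho$.

2\. Suppose that a weight $\rho$ vanishes on one band. There is a polynomial of degree at most $n-2$ with the sign $(-1)^{\nu-1}$ on each of the other bands. Its sum against $\rho$ is positive, contrary to (3). Hence the support meets all bands, and the dimension is at least $n$.

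The dimension equals $n$ exactly when the support consists of one endpoint $\zeta_\nu$ of each band. For each of these $2^{n-1}$ choices, (3) forces $R=1/\prod_\nu(\zeta_\nu-z)$, and the resulting $\rho$ has the required signs. The chain of $\mathcal B_\rho$ then equals that of $\mathcal B$. By (7), the remaining roots of $\Delta$ are its caustic parameters.

3\. Define $\rho_s$ by $R=\prod_{\nu<n}(s_\nu-z)/\Delta(z)$, that is,

$$\rho_s(e_i)=\frac{\prod_{\nu<n}(s_\nu-e_i)}{\prod_{l\ne i}(e_l-e_i)} .$$

Counting negative factors shows that $\rho_s$ is a weight. At the vertices of the box we obtain the weights of item 2.

In Lemma 6 we can take $\sqrt{|\rho_s(e_i)|}\,x_{k,i}$ as the $i$-th coordinate of $p_k$, with numbers $x_{k,i}$ independent of $s$. So the motion is continuous and consists of axial scalings. These preserve the unit length of each $u_k$. For interior $s$ we have $R(s_\nu)=0$. Then (7) vanishes identically in $\tau$ at $z=s_\nu$, so every side line lies on $\mathcal Q_{s_\nu}$.

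4\. At $z=e_i$, the polynomial $zf_{2k-1}-2\tau y_{2k-1}+\tau^2f_{2k}$ has a double zero $\tau$, possibly at infinity. It is the same for all billiards of item 2. If $e_i$ is a caustic parameter, it marks the contact point, by (7). If $e_i$ is a squared semiaxis, the polynomial is a nonzero multiple of the square of the corresponding coordinate of $p_k+\tau u_k$. ∎

Since the motion is linear, side lines that cross in an interior pose can be joined there by a spherical joint. The resulting framework flexes with $n-1$ parameters. For $n=2$ it is Henrici's hyperboloid.

## 4. The side lengths determine the masses

We view the side lengths as rational functions on a Jacobian. Then we show that their zeros and poles dictate those of the masses of any isometric billiard.

### 4.1 Billiards and theta functions

Let $\mathcal B$ be nonsingular. Let $C$ be the curve $\delta^2=\Delta(z)$ of genus $g=n-1$, and $\mathcal J$ its Jacobian. Put $\Pi=(0,\eta)$ and $V=[\Pi-\infty]$. A bar denotes the hyperelliptic involution.

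The classes $[E-(g-1)\infty]$ with $E$ effective of degree $g-1$ form the theta divisor $\Theta$. It is irreducible and is not invariant under any nonzero translation. Let $\vartheta$ be the theta function with half-integer characteristic whose divisor is $\Theta$.

By the construction of Jacobi and Mumford [10, Ch. IIIa], the equations $f_j=0$, $\delta=y_j$ define an effective divisor $D_j$ of degree $g$, and $\xi_j=[D_j-g\infty]\notin\Theta$. By (4) and (5), the function $y_j-\delta$ has the divisor $D_j+\overline{D}_{j+1}+\Pi-(2g+1)\infty$. Hence $\xi_{j+1}=\xi_j+V$.

The number $f_j(0)$ is the product of the values of $z$ on $D_j$. As a rational function on $\mathcal J$, this product has the divisor $(\Theta+V)+(\Theta-V)-2\Theta$. Therefore

$$c_j=c(\xi_0+jV),\qquad c(\xi)=\mathrm{const}\cdot\frac{\vartheta(\xi)^2}{\vartheta(\xi-V)\,\vartheta(\xi+V)}, \tag{8}$$

where $c$ is regular and nonzero at every $\xi_j$.

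Fix a local parameter $\varepsilon$ of $C$ at infinity, and let $\partial$ be the derivative along the corresponding tangent vector of the Abel curve. We use Fay's degenerate trisecant identity ([5, Prop. 2.10], [10, Ch. IIIb, §3]) for the points $\Pi,\infty,\overline\Pi$. It states that there is a number $b=b(\Pi)$ such that the theta quotient in (8) is a nonzero constant multiple of

$$b+\partial\log\vartheta(\xi+V)-\partial\log\vartheta(\xi-V).$$

The sums of $N$ consecutive side lengths are values of $S_N(\xi)=\sum_{k=0}^{N-1}c\big(\xi+(2k+1-N)V\big)$. By telescoping, $S_N$ is a nonzero constant multiple of

$$Nb+\partial\log\frac{\vartheta(\xi+NV)}{\vartheta(\xi-NV)}=\frac{\sigma_N(\xi)}{\vartheta(\xi+NV)\,\vartheta(\xi-NV)}, \tag{9}$$

where $\sigma_N$ is a holomorphic section of $2\Theta$. These formulas make sense for every point $\Pi\in C$ that is not a branch point. We call $\Pi$ *generic* if the following two conditions hold.

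- **(G1)** The multiples of $V$ are Zariski dense in $\mathcal J$.
- **(G2)** For all $N\ge2$, the function $S_N$ is nonzero and its zero divisor has no multiple component.

**Lemma 8.** *On a fixed curve $C$, all but countably many points are generic.*

*Proof.* The group $\mathcal J$ has only countably many proper algebraic subgroups. The Abel curve generates $\mathcal J$, so it meets each of them in a finite set. This settles (G1).

Fix $N\ge2$. Effective divisors of bounded degree on $\mathcal J$ form finitely many projective families. Hence the sections of $2\Theta$ that vanish identically or have a multiple component form a closed algebraic cone. Locally, $\sigma_N$ depends holomorphically on $\Pi$. So the points $\Pi$ with $\sigma_N$ in this cone form an analytic subset of the connected surface obtained from $C$ by removing the branch points. It suffices to show that this subset is not everything.

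Let $\Pi\to\infty$. Choose $\xi^*\in\Theta$ with $\partial\vartheta(\xi^*)\ne0$; such a point exists because $\Theta$ is not translation invariant. Then

$$\partial\log\vartheta(\xi^*\pm NV)=\pm\frac1{N\varepsilon}+O(1).$$

Since $c(\xi^*)=0$, the case $N=1$ of this expansion gives $b=-2/\varepsilon+O(1)$. Consequently $\varepsilon\sigma_N\to-2N\vartheta^2$. Moreover, at $\xi^*$ the expression (9) equals

$$\frac2\varepsilon\Big(\frac1N-N\Big)+O(1).$$

Thus $\sigma_N(\xi^*)\ne0$ for small $\varepsilon\neq0$.

Suppose that $\operatorname{div}\sigma_N=2Z+Z'$ with effective divisors $Z\ne0$ and $Z'$ along a sequence $\varepsilon\to0$. For a subsequence, $Z$ and $Z'$ converge, and $2Z+Z'\to2\Theta$. As $\Theta$ is irreducible, eventually $Z'=0$, and $Z\to\Theta$.

Then $Z$ is eventually algebraically equivalent to $\Theta$, so $Z=\Theta+h$ with $h\to0$. The linear equivalence $2Z\sim2\Theta$ gives $2h=0$, so eventually $h=0$. This contradicts $\sigma_N(\xi^*)\neq0$. ∎

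### 4.2 Zeros and poles in a chain

Let $F\supset\mathbb C$ be a field with a discrete valuation $v\colon F\setminus\{0\}\to\mathbb Z$ that is trivial on $\mathbb C$. Elements with $v\ge0$ are *integral*, and those with $v=0$ are *units*. For a polynomial, $v$ denotes the least valuation of a coefficient. By Gauss's lemma, this extends to a valuation of $F(z)$.

Consider a chain of degree $g$ over $F$ with $\eta\in\mathbb C$ and $\Delta\in\mathbb C[z]$. We allow $\Delta$ to have multiple roots. Call an index $j$ *good* if $y_j$ is integral. Since $v(f_j)\le 0$ for all $j$, equation (5) shows that $j$ is good if and only if $f_j$ and $f_{j+1}$ are integral.

Put $\psi_0=f_0$ and $\psi_{j+1}=\psi_j\,(y_j-\delta)/f_j$ for $j\ge0$. Then (4) and (5) give

$$\psi_1=y_0-\delta,\qquad \psi_{j+1}=c_j\psi_j-z\psi_{j-1}. \tag{10}$$

By induction, $\psi_j=\varphi_j+\chi_j\delta$ with polynomials $\varphi_j,\chi_j$ and $\deg\varphi_j\le g+j/2$. This representation is unique because $\deg\Delta$ is odd. From the definition of $\psi_j$ we also get

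$$\psi_j\equiv0\pmod{z^j},\qquad \varphi_j^2-\chi_j^2\Delta=z^jf_0f_j . \tag{11}$$

**Lemma 9.** *Among any $2g+1$ consecutive indices, at least one is good.*

*Proof.* Let $N=2g+1$. After a shift, suppose that $v(y_j)<0$ for $0\le j<N$. Up to a factor from $F(z)$, the function $\psi_N$ is the product of the $1-\delta/y_j$. Expanding this product gives $v(\chi_N)>v(\varphi_N)$.

On the other hand, $\varphi_N\equiv-\chi_N\delta \pmod{z^N}$, where $\delta\in\mathbb C[[z]]$ and $\deg\varphi_N<N$. Hence $v(\varphi_N)\ge v(\chi_N)$, a contradiction. ∎

The hypotheses of the next lemma involve only the even terms, which will be the side lengths.

**Lemma 10.** *Assume the following.*

- *(a) Every sum $c_{2k}+c_{2k+2}+\dots+c_{2k+2r-2}$ with $r\ge2$ has valuation at most $1$.*
- *(b) If $v(c_{2k})<0$ and $v(c_{2k'})<0$, then $|k-k'|\le1$.*

*Then the sequence $(c_j)$ splits into single units and triples $(c_{j-1},c_j,c_{j+1})$. Each triple has valuations $(-h,2h,-h)$ with $h>0$, and $c_{j-1}+c_{j+1}$ is integral. If all $c_{2k}$ are units, then every index is good.*

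*Proof.* By Lemma 9, good indices exist arbitrarily far to the left. Every triple contains an even term that is not a unit. So it suffices to prove the following for a good index $j$: either $c_{j+1}$ is a unit and $j+1$ is good, or $(c_{j+1},c_{j+2},c_{j+3})$ is a triple as stated and $j+3$ is good.

We renumber so that $j=0$. The hypotheses then refer either to the even or to the odd terms.

The series $y_0+\delta$ is integral, and its constant term $2\eta$ is a unit. Hence $\omega_1=f_1/(y_0+\delta)=\sum w_iz^i$ is integral. Since $f_1$ has a unit coefficient, there is a least $r$ for which $w_r$ is a unit. Put

$$H_{2q}=\det(w_{a+i})_{a,i=0}^{q},\qquad H_{2q+1}=\det(w_{a+i+1})_{a,i=0}^{q},\qquad H_{-1}=H_{-2}=1 .$$

Stieltjes' formulas [14] for the fraction (6) read

$$c_{i+1}=\frac{H_{i-1}^2}{H_{i-2}H_i}\qquad(i\ge0). \tag{12}$$

*Case $r=0$.* Here $c_1=1/w_0$ is a unit, and $y_1=c_1f_1-y_0$ is integral.

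*Case $r=1$.* Let $h=v(w_0)>0$. Both $w_1$ and $H_2=w_0w_2-w_1^2$ are units. By (12),

$$c_1=\frac1{w_0},\qquad c_2=\frac{w_0^2}{w_1},\qquad c_3=\frac{w_1^2}{w_0H_2},\qquad c_1+c_3=\frac{w_2}{H_2}.$$

This is a triple as stated. By (10),

$$\psi_3=(c_1c_2-z)\psi_1-c_2z\,\psi_0,\qquad \psi_4=\big(c_1c_2c_3-(c_1+c_3)z\big)\psi_1-z(c_2c_3-z)\psi_0 .$$

All coefficients are integral. By (11), $f_3$ and $f_4$ are integral, so the index $3$ is good.

*Case $r\ge2$.* We show that this case does not occur. Modulo elements of positive valuation, the matrices of $H_{2r-1}$ and $H_{2r}$ are antitriangular with $w_r$ on the antidiagonal. So these two determinants are units. The first row of the matrix of $H_{2r-2}$ has positive valuation. By (12), $v(c_1)<0$ and $v(c_{2r+1})<0$. If the hypotheses refer to the odd terms, this contradicts (b).

Suppose they refer to the even terms. Let $P/Q$ be the fraction (6) for $\omega_1$, truncated after $c_{2r}$. Then $\deg P\le r-1$, $\deg Q=r$, and $Q\omega_1\equiv P\pmod{z^{2r}}$. Letting $z\to\infty$ in the finite fraction gives

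$$c_2+c_4+\dots+c_{2r}=-P_{r-1}/Q_r ,$$

where the subscripts denote coefficients. Put

$$\mathbf w=(w_0,\dots,w_{r-1})^T,\qquad \mathbf q=(Q_{r-1},\dots,Q_0)^T,\qquad M=(w_{a+i+1})_{a,i=0}^{r-1}.$$

The coefficients of $z^r,\dots,z^{2r-1}$ in the congruence give $M\mathbf q=-Q_r\mathbf w$. The coefficient of $z^{r-1}$ gives $P_{r-1}=\mathbf w^T\mathbf q$. Hence

$$c_2+c_4+\dots+c_{2r}=\mathbf w^TM^{-1}\mathbf w .$$

Since $\det M=H_{2r-1}$ is a unit, $M^{-1}$ is integral. All entries of $\mathbf w$ have positive valuation. So the sum has valuation at least $2$, contrary to (a). ∎

### 4.3 Rigidity

**Lemma 11.** *If $\Pi$ is generic, then every billiard $\mathcal B'$ isometric to $\mathcal B$ has the same masses as $\mathcal B$.*

*Proof.* We first turn the chain $(c'_j,f'_j,y'_j)$ of $\mathcal B'$ into a chain over a function field.

Let $\mathcal M$ be the affine space of polynomial triples with the degree bounds and normalizations of $(f'_0,y'_0,f'_1)$. The relations (4), with $c'_j=2\eta'/f'_j(0)$, define a birational map of $\mathcal M$ that raises the index by one. Let $T$ act on $\mathcal J\times\mathcal M$ as the translation by $2V$ and the square of this map. Then $T$ is an isomorphism between two Zariski open sets which contain all points

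$$\Xi_i=(\xi_{2i},f'_{2i},y'_{2i},f'_{2i+1}),\qquad\text{and}\qquad T\,\Xi_i=\Xi_{i+1}.$$

Hence $T$ permutes birationally the irreducible components of the Zariski closure of $\{\Xi_i\}$. Choose a component $X$ and a power $T^N$, $N\ge1$, that preserves it. The points $\Xi_i\in X$ are dense in $X$.

By (G1) and the connectedness of $\mathcal J$, the multiples of $2NV$ are Zariski dense. So no nonempty proper closed subset of $\mathcal J$ is invariant under the translation by $2NV$. In particular, $X$ dominates $\mathcal J$, and $K=\mathbb C(X)$ contains $K_0=\mathbb C(\mathcal J)$.

Iterating (4) in both directions from the generic point of $X$ gives a chain over $K$ with the complex invariants $\eta'$ and $\Delta'$. Its value at $\Xi_i\in X$ is the chain of $\mathcal B'$ shifted by $2i$. Since the billiards are isometric, its even terms are

$$\hat\ell_k=c(\xi+2kV)\in K_0 .$$

Denote its odd terms by $\hat m'_k$, and put $\hat m_k=c(\xi+(2k-1)V)\in K_0$.

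*Step 1: $K$ is a finite extension of $K_0$.* The field $K$ is generated over $K_0$ by the coefficients of the polynomials $f_0,y_0,f_1$ of this chain. Suppose one of them is transcendental over $K_0$. Then it has a pole at some discrete valuation of $K$ that is trivial on $K_0$. For this valuation, all $\hat\ell_k$ are units, and by (G2) so are all their consecutive sums. By Lemma 10 the index $0$ is good, a contradiction.

*Step 2: no prime divisor of $\mathcal J$ ramifies in $K$.* There are only finitely many ramified divisors. The automorphism $T^N$ of $K$ acts on $K_0$ as the translation by $2NV$. So their union is invariant under this translation and must be empty.

*Step 3: each quotient $\hat m'_k/\hat m_k$ is constant.* Let $v$ be a valuation of $K$ above a prime divisor $D$ of $\mathcal J$. By Step 2, it restricts to $\operatorname{ord}_D$ on $K_0$. Hence (G2) gives hypothesis (a) of Lemma 10.

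The divisors $\Theta-jV$ are pairwise different by (G1), so (8) gives hypothesis (b). Moreover, (8) and Lemma 10 leave three possibilities.

- If $D=\Theta-2kV$, then $v(\hat\ell_k)=2$ and all other lengths are units. The only triple is $(\hat m'_k,\hat\ell_k,\hat m'_{k+1})$, with valuations $(-1,2,-1)$.
- If $D=\Theta-(2k-1)V$, then $v(\hat\ell_{k-1})=v(\hat\ell_k)=-1$ and all other lengths are units. The only triple is $(\hat\ell_{k-1},\hat m'_k,\hat\ell_k)$, and $v(\hat m'_k)=2$.
- For any other $D$, all lengths are units, and there is no triple.

In each case, comparison with (8) gives $v(\hat m'_i)=v(\hat m_i)$ for all $i$. Therefore the coefficients of the minimal polynomial of $\hat m'_k/\hat m_k$ over $K_0$ have no poles on $\mathcal J$. They are constant, and so $\hat m'_k=\kappa_k\hat m_k$ with $\kappa_k\in\mathbb C$.

*Step 4: all $\kappa_k$ equal $1$.* Along $\Theta-2kV$, both $\hat m_k$ and $\hat m_{k+1}$ have a pole. Their sum $S_2(\xi+2kV)$ has none, by (9). By Lemma 10, $\kappa_k\hat m_k+\kappa_{k+1}\hat m_{k+1}$ has none either. Hence $\kappa_k=\kappa_{k+1}=:\kappa$.

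Evaluating at one point $\Xi_i\in X$ gives $m'_k=\kappa m_k$ for all masses of the two billiards. By (2), the partial sums of $\ell_k-m_k$ and of $\ell_k-\kappa m_k$ are bounded. The partial sums of $\ell_k$ tend to infinity, so $\kappa=1$. ∎

*Proof of Theorem 2.* By Lemmas 7 and 11, a spectrum is rigid if $\Pi$ is generic.

1\. Adding $t$ to the spectrum amounts to keeping the curve $C$ and moving $\Pi$ to a point above $z=-t$. So Lemma 8 applies.

2\. Conditions (G1) and (G2) are algebraic properties of the pair $(C,\Pi)$. They are preserved by field automorphisms of $\mathbb C$ and by $\Pi\mapsto\overline\Pi$. By Lemma 8, we can choose $t>0$, transcendental over $\mathbb Q(e_1,\dots,e_{2n-1})$, such that they hold for the spectrum $(e_i+t)$. The numbers $e_i+t$ are again algebraically independent. Hence some automorphism of $\mathbb C$ sends each $e_i+t$ to $e_i$. ∎

## 5. Planar and periodic billiards

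### 5.1 Billiards in ellipses

*Proof of Theorem 3.* For any billiard in an ellipse, write

$$f_j=\frac{2\eta}{c_j}-z,\qquad y_j=\eta+\beta_jz,\qquad \Delta=\eta^2-d_2z+d_1z^2-z^3 .$$

Comparing coefficients in (4) and (5) gives

$$\beta_{j-1}+\beta_j=-c_j,\qquad 2\eta\beta_j=\frac{4\eta^2}{c_jc_{j+1}}-d_2,\qquad \beta_j^2=d_1-\frac{2\eta}{c_j}-\frac{2\eta}{c_{j+1}} .$$

Put $\alpha=d_2/\eta$ and $\lambda=(d_2^2-4\eta^2d_1)/(8\eta^3)$. By the last two equations, $1/c_{j-1}$ and $1/c_{j+1}$ are roots of

$$2\eta x^2-c_j(\alpha-c_j)\,x+c_j(1+\lambda c_j).$$

By the first two equations, their sum is $c_j(\alpha-c_j)/(2\eta)$. So they are the two roots, counted with multiplicity, and

$$(1+\lambda c_j)(c_{j-1}+c_{j+1})=\alpha-c_j,\qquad (1+\lambda c_j)\,c_{j-1}c_jc_{j+1}=2\eta . \tag{13}$$

Let $s=\ell_{k-1}+\ell_k$ and $q=\ell_{k-1}\ell_k$. Then (13) implies $1+\lambda m_k\ne0$ and

$$(1+\lambda m_k)(1+\lambda s)=1+\lambda\alpha .$$

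If $1+\lambda\alpha=0$, then $s=-1/\lambda$ for all $k$. In this case the lengths have period two, and only one unordered pair occurs. Otherwise,

$$m_k=\frac{\alpha-s}{1+\lambda s},\qquad q=\frac{2\eta}{1+\lambda\alpha}\cdot\frac{(1+\lambda s)^2}{\alpha-s}, \tag{14}$$

and the last fraction in $s$ is in lowest terms.

Under the hypothesis of the theorem, (14) holds for both billiards. The four different pairs give four different values of $s$, at which the two rational functions $q(s)$ agree. Their difference has a numerator of degree at most three, so they coincide. The pole, the value at $s=0$ and the numerator then give $\alpha=\alpha'$, $\lambda=\lambda'$ and $\eta=\eta'$.

By (14), the masses agree at the four given vertices. By (13), all $c_j$ agree. Lemma 7 and item 2 of Theorem 1 leave only $\mathcal B$ and its partner.

For the last assertion we may assume $1+\lambda\alpha\neq0$. By (13) and (14), each ordered pair $(\ell_{k-1},\ell_k)$ determines the next and the previous one. If at most three unordered pairs occur, there are at most six ordered ones, and the period is at most six. ∎

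### 5.2 Periodic side lengths

*Proof of Theorem 4.* Let $L$ be the common sum over a period. Put $c_{2k}=\ell_k$, $c_{2k-1}=m_k$, and

$$T_j=\begin{pmatrix}c_j&-z\\1&0\end{pmatrix},\qquad M_j=T_{j+2N}\cdots T_{j+1}.$$

Then $M_jT_j=T_jM_{j-1}$. Both diagonal entries of $M_j$ have the leading term $(-z)^N$. The lower left entry has the leading term

$$(c_{j+1}+c_{j+3}+\dots+c_{j+2N-1})(-z)^{N-1}=L(-z)^{N-1}.$$

The upper right entry of $M_j$ is $-z$ times the lower left entry of $M_{j+1}$. So the trace-free part of $M_j$ can be written as

$$L\begin{pmatrix}y_j&-zf_{j+1}\\f_j&-y_j\end{pmatrix}.$$

The relation $M_jT_j=T_jM_{j-1}$ becomes (4). We obtain a chain of degree $N-1$ with $\eta=c_1\cdots c_{2N}/(2L)$ and

$$L^2\Delta=\tfrac14(\operatorname{tr}M_0)^2-z^{2N}.$$

Up to constant factors and powers of $z$, the polynomials $\operatorname{tr}M_0$ and $f_{-1}$ are the discriminant and the Dirichlet polynomial of the periodic string with spectral parameter $1/z$. This string is a nonnegative periodic Jacobi operator. By Floquet theory [15, Ch. 7], the trace has $N$ simple positive zeros $\zeta_1<\dots<\zeta_N$, and the $N-1$ zeros of $f_{-1}$ strictly separate them.

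Hence $\Delta(\zeta_\nu)<0$, and $G_0(\zeta_\nu)$ is definite with the sign $(-1)^{\nu-1}$. Lemma 6 with $R=1/\prod_\nu(\zeta_\nu-z)$ gives the required billiard in $\mathbb R^{2N}$.

Finally, let $\mathcal B$ be periodic and nonsingular. Choose positive periodic masses which differ from those of $\mathcal B$ and have the same mean as its side lengths. The resulting billiard is isometric to $\mathcal B$. It is not congruent to any $\mathcal B_\rho$, because these all have the masses of $\mathcal B$. ∎

## 6. Conclusion

Stachel's pair of billiards and the flexion between them form one segment in a convex set of isometric billiards. Such a set exists for every nonsingular billiard in every dimension. For almost every spectrum, it contains all isometric billiards in all ellipsoids, so the side lengths determine the table and the caustics in $\mathbb R^n$ up to the exchanges $a_\nu\leftrightarrow\gamma_\nu$.

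We have not determined the set of non-rigid spectra exactly. It contains the spectra of all periodic billiards, and each of its members violates (G1) or (G2). A full description remains open.

## References

[1] A. Akopyan, R. Schwartz, S. Tabachnikov: *Billiards in ellipses revisited.* arXiv:2001.02934 (2020).

[2] M. Audin: *Courbes algébriques et systèmes intégrables: géodésiques des quadriques.* Expo. Math. **12**, 193–226 (1994).

[3] V. Dragović, M. Radnović: *Periodic ellipsoidal billiard trajectories and extremal polynomials.* arXiv:1804.02515 (2018).

[4] V. Dragović, M. Radnović: *Is every triangle a trajectory of an elliptical billiard?* arXiv:2405.08922 (2024).

[5] J. D. Fay: *Theta Functions on Riemann Surfaces.* Lecture Notes in Math. **352**, Springer 1973.

[6] B. Grammaticos, A. Ramani, V. Papageorgiou: *Do integrable mappings have the Painlevé property?* Phys. Rev. Lett. **67**, 1825–1828 (1991).

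[7] A. N. W. Hone, J. A. G. Roberts, P. Vanhaecke: *A family of integrable maps associated with the Volterra lattice.* arXiv:2309.02336 (2023).

[8] H. Knörrer: *Geodesics on the ellipsoid.* Invent. Math. **59**, 119–143 (1980).

[9] J. Moser, A. P. Veselov: *Discrete versions of some classical integrable systems and factorization of matrix polynomials.* Comm. Math. Phys. **139**, 217–243 (1991).

[10] D. Mumford: *Tata Lectures on Theta II.* Birkhäuser 1984.

[11] R. Ramírez-Ros: *On Cayley conditions for billiards inside ellipsoids.* arXiv:1211.6557 (2012).

[12] H. Stachel: *Isometric Billiards in Ellipses and Focal Billiards in Ellipsoids.* J. Geom. Graph. **25**/1, 97–118 (2021).

[13] H. Stachel: *On the Diagonals of Billiards.* Proc. 20th Int. Conf. on Geometry and Graphics (ICGG 2022), 19–33.

[14] T. J. Stieltjes: *Recherches sur les fractions continues.* Ann. Fac. Sci. Toulouse **8**, J1–J122 (1894).

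[15] G. Teschl: *Jacobi Operators and Completely Integrable Nonlinear Lattices.* American Mathematical Society 2000.
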